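\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\1{\mathbf 1}
\newcommand\gS{\mathfrak S}
\newcommand\cG{\mathcal G}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\eps{\varepsilon}
\newcommand\les{\lesssim_\eps}
\newcommand\ges{\gtrsim_\eps}
\newcommand\sime{\sim_\eps}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{A refined Strichartz inequality for orthonormal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Strichartz inequality for orthonormal functions at the optimal Schatten exponent. A positive power of the Schatten norm is replaced by a smaller quantity, which counts the particles in a single cell of phase space. It follows that $N$ fermions saturate the inequality up to a constant exactly when a fixed fraction of them occupies one cell of volume comparable to $N$. We determine the range of exponents in which such a refinement holds, and we apply it to the wave operator of a time-dependent potential.
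\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas of free fermions with orthonormal orbitals $u_j\in L^2(\R^d)$ and occupation numbers $n_j$ has, at time $t$, the density $\sum_jn_j|e^{it\Delta}u_j|^2$. Frank, Lewin, Lieb and Seiringer~\cite{FLLS} discovered that the exclusion principle improves the dispersion of this density. They proved that
\begin{equation}
\Big\|\sum_jn_j|e^{it\Delta}u_j|^2\Big\|_{L^p_t(\R,L^q_x(\R^d))}\leq C\Big(\sum_j|n_j|^{\frac{2q}{q+1}}\Big)^{\frac{q+1}{2q}},\qquad \frac2p+\frac dq=d,
\label{eq:FLLS}
\end{equation}
for $1\leq q\leq1+2/d$, and that the exponent $2q/(q+1)$ cannot be raised. Frank and Sabin~\cite{FS} extended~\eqref{eq:FLLS} to its full range $1\leq q<(d+1)/(d-1)$. The correct substitutes at and beyond the end point were studied in~\cite{FS2,BHLNS}, and the last open cases were recently settled by Hadama and Toyoshima~\cite{HT} and by Gong, Hadama and Toyoshima~\cite{GHT}.

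These estimates involve only the numbers $n_j$, so they do not tell which systems have a large density. For one function, this question is answered by the refined Strichartz inequalities of Bourgain~\cite{Bou}, Moyua, Vargas and Vega~\cite{MVV}, Carles and Keraani~\cite{CK}, and B\'egout and Vargas~\cite{BV}: a solution with a large space-time norm contains a wave packet, which occupies a volume of order one in phase space.

In this article we refine~\eqref{eq:FLLS} in the same spirit, for all $1<q<(d+1)/(d-1)$ and with no loss in the exponent $2q/(q+1)$. Wave packets do not suffice for this purpose. They have to be replaced by regions of phase space of arbitrarily large volume and, when $d\geq2$, of arbitrarily large eccentricity.

\section{A refined inequality and its dual}

\subsection{Refined Strichartz inequality for orthonormal functions}

Unless otherwise stated we assume that $d\geq1$ and
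\begin{equation}
1<q<\frac{d+1}{d-1},\qquad \frac2p+\frac dq=d,\qquad \alpha:=\frac{2q}{q+1},\qquad r:=\alpha'=2q'.
\label{eq:range}
\end{equation}
Primes denote dual exponents, and $(d+1)/(d-1)=\infty$ if $d=1$. Equivalently, $d+1<r<\infty$ and $p=r/d$. The system is encoded in the operator $\gamma=\sum_jn_j|u_j\rangle\langle u_j|$, whose norm in the Schatten space $\gS^\alpha$ is the $\ell^\alpha$ norm of $(n_j)$. We write $\rho_{\gamma(t)}=\sum_jn_j|e^{it\Delta}u_j|^2$ and $D=-i\nabla$.

A \emph{box} is a parallelepiped $K=c+M[-1,1]^d$, where $c\in\R^d$ and $M$ is any invertible matrix. A \emph{cell} is a triple $\Omega=(t_0,K,K')$, where $t_0\in\R$ and $K,K'$ are boxes of the same shape, that is, $K'=\xi_0+\lambda K$ for some $\xi_0\in\R^d$ and $\lambda>0$. Its volume is $|\Omega|:=|K||K'|$. We associate with it the operator
$$P_\Omega:=\1_{K'}(D)\,e^{-it_0\Delta}\1_K(x)e^{it_0\Delta}\,\1_{K'}(D).$$
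The quantity
$$\tr(\gamma P_\Omega)=\sum_jn_j\int_K\big|e^{it_0\Delta}\1_{K'}(D)u_j\big|^2\,dx$$
counts the particles which have momentum in $K'$ and are found in $K$ at time $t_0$. For $1<\beta<\infty$ we define
$$[\gamma]_\beta:=\sup_\Omega\frac{|\tr(\gamma P_\Omega)|}{|\Omega|^{1/\beta'}}.$$
Since $0\leq P_\Omega\leq1$ and $\tr P_\Omega=(2\pi)^{-d}|\Omega|$, H\"older's inequality gives
\begin{equation}
[\gamma]_\beta\leq\norm{\gamma}_{\gS^\beta}.
\label{eq:weaker}
\end{equation}
The next theorem, which is the main result of the paper, therefore contains~\eqref{eq:FLLS}.

\begin{theorem}[Refined Strichartz inequality for orthonormal functions]\label{thm:main}
Assume~\eqref{eq:range}. There are $\theta\in(0,1)$ and $C$, depending only on $d$ and $q$, such that
\begin{equation}
\boxed{\norm{\rho_{\gamma(t)}}_{L^p_t(\R,L^q_x(\R^d))}\leq C\,[\gamma]_\alpha^{\theta}\,\norm{\gamma}_{\gS^\alpha}^{1-\theta}}
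\label{eq:main}
\end{equation}
for every orthonormal system $(u_j)$ in $L^2(\R^d)$ and every complex sequence $(n_j)\in\ell^\alpha$.
\end{theorem}

The absolute value in the definition of $[\gamma]_\alpha$ is outside the trace, so~\eqref{eq:main} also takes advantage of cancellations between the $n_j$.

If $\gamma$ is a projection of rank $N$, then $\tr(\gamma P_\Omega)\leq\min(N,|\Omega|)$. Taking a cell which almost attains the supremum, we obtain the following.

\begin{corollary}[Almost optimal systems]\label{cor:N}
Assume~\eqref{eq:range} and let $0<\eps\leq1/2$. If $u_1,\dots,u_N$ are orthonormal and
$\|\sum_j|e^{it\Delta}u_j|^2\|_{L^p_tL^q_x}\geq\eps N^{1/\alpha}$, then there is a cell $\Omega$ with
$$\eps^CN\leq|\Omega|\leq\eps^{-C}N\qquad\text{and}\qquad\sum_{j=1}^N\langle u_j,P_\Omega u_j\rangle\geq\eps^CN,$$
where $C$ depends only on $d$ and $q$.
\end{corollary}

In~\cite[Sec.~2.2]{FLLS}, the power of $N$ is explained heuristically by a Fermi gas released from a cube. By Corollary~\ref{cor:N}, every system which achieves this power contains such a gas, provided that cubes are replaced by boxes.

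\subsection{Optimality of the family of cells}

For non-negative coefficients, Theorem~\ref{thm:main} has a converse.

\begin{proposition}[Converse inequality]\label{prop:converse}
Assume~\eqref{eq:range}. If $\gamma\geq0$, then
$$[\gamma]_\alpha\leq C\norm{\rho_{\gamma(t)}}_{L^p_tL^q_x}.$$
\end{proposition}

Thus $c\,[\gamma]_\alpha\leq\|\rho_{\gamma(t)}\|_{L^p_tL^q_x}\leq C[\gamma]_\alpha^\theta$ for all $\gamma\geq0$ in the unit ball of $\gS^\alpha$. The next statement shows that large and eccentric cells are really needed.

\begin{proposition}[Necessity of large and eccentric cells]\label{prop:cells}
Assume~\eqref{eq:range} and let $A>0$. Inequality~\eqref{eq:main} fails for every $\theta\in(0,1)$ if the supremum is restricted to cells with $|\Omega|\leq A$. For $d\geq2$, it also fails if the supremum is restricted to cells with $(\diam K)^d\leq A|K|$.
\end{proposition}

\subsection{Dual refined inequality}

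As in~\cite{FLLS}, we work mainly with the operator
$$B_V:=\int_\R e^{-it\Delta}V(t,x)e^{it\Delta}\,dt,\qquad\text{for which}\qquad \tr(\gamma B_V)=\iint V\rho_{\gamma(t)}\,dx\,dt.$$
A \emph{tube} is a set $T=\{(t,x):t\in I,\ x-tv\in K\}$, where $I$ is a bounded interval, $v\in\R^d$ and $K$ is a box. We put
$$\norm{V}_\cT:=\sup_T\frac{1}{|I|^{1/p}|K|^{1/q}}\iint_T|V|\,dx\,dt\leq\norm V_{L^{p'}_tL^{q'}_x}.$$

\begin{theorem}[Refined inequality in Schatten spaces, dual version]\label{thm:dual}
Assume~\eqref{eq:range}. There are $\theta\in(0,1)$ and $C$, depending only on $d$ and $q$, such that
\begin{equation}
\boxed{\norm{B_V}_{\gS^{2q'}}\leq C\norm V_\cT^\theta\,\norm V_{L^{p'}_t(\R,L^{q'}_x(\R^d))}^{1-\theta}.}
\label{eq:dual}
\end{equation}
\end{theorem}

The dispersive estimate compares two times. It detects the measure of the level sets of $V(t,\cdot)$, but not their shape. We use it only to reduce~\eqref{eq:dual} to a single scale, by decompositions of the kind found in~\cite{KT,BHLNS,HT}. The shape is then extracted from an exact formula involving three times, see~\eqref{eq:three}. It resembles the classical integral over collinear triples of points, except that the middle function has undergone a free evolution. The main difficulty is to rule out a focusing of this evolution (Lemma~\ref{lem:focus}).

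Convex sets are known to govern related classical problems. We refer to Christ's work~\cite{Chr} on quasiextremals for a Radon-like transform and to Ren's~\cite{Ren} on the X-ray transform, although we do not use their results. We do borrow an idea from Esseen's concentration inequality~\cite{Ess}, and the link between small determinants and concentration on small convex sets from Gressman~\cite{Gre}. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:dual} by a velocity averaging argument in the spirit of~\cite{GLPS}.

\subsection{The end point}

One may ask for a refinement with other exponents. This is answered by the following statement.

\begin{proposition}[Range of validity]\label{prop:range}
Let $1<p,q,\beta<\infty$ with $2/p+d/q=d$. The inequality
\begin{equation}
\norm{\rho_{\gamma(t)}}_{L^p_tL^q_x}\leq C[\gamma]_\beta^\theta\norm\gamma_{\gS^\beta}^{1-\theta}
\label{eq:beta}
\end{equation}
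holds for some $\theta\in(0,1)$ and some $C$ if and only if
$$\beta\leq\frac{2q}{q+1}\qquad\text{and}\qquad\beta<p.$$
\end{proposition}

The counterexample for $\beta=p$ is a projection. It therefore also shows that the end point estimate of~\cite{HT}, which has the Lorentz norm $\ell^{p,1}$ on the right, cannot be refined in this way. More precisely, it gives $\theta\leq1-\beta/p$. The value of $\theta$ produced by our proof is very small, and we have not been able to find the best one.

\section{Application: the wave operator of a diffuse potential}

Let $V\in L^{p'}_tL^{q'}_x$ be real, and let $U_V(t,t_0)$ be the unitary propagator of $-\Delta+V(t,x)$. It satisfies Duhamel's formula and the usual Strichartz estimates~\cite{Yaj}. It is known from~\cite{FLLS,FS} that the wave operator
$$\cW_V(t,t_0):=e^{-it\Delta}U_V(t,t_0)e^{it_0\Delta}$$
belongs to $1+\gS^{2q'}$. Theorem~\ref{thm:dual} shows that it is close to the identity in this space whenever $V$ has small averages on all tubes, even if the Lebesgue norm of $V$ is not small.

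\begin{corollary}[Wave operator]
Assume~\eqref{eq:range}. Uniformly in $t$ and $t_0$,
$$\norm{\cW_V(t,t_0)-1}_{\gS^{2q'}}\leq C\Big(1+\norm V_{L^{p'}_tL^{q'}_x}^{p'}\Big)\norm V_{L^{p'}_tL^{q'}_x}^{1-\theta}\norm V_\cT^\theta.$$
\end{corollary}

\begin{proof}
For $I=[t_0,t_1]$, let $Y=\1_I|V|^{1/2}e^{it\Delta}$ and $\tilde Y=\1_I|V|^{1/2}U_V(t,t_0)e^{it_0\Delta}$. These are bounded operators from $L^2_x$ to $L^2_{t,x}$. Duhamel's formula reads
$$\cW_V(t_1,t_0)-1=-iY^*\sgn(V)\tilde Y,\qquad \tilde Y=Y-iZ\sgn(V)\tilde Y,$$
where $Z$ is the retarded part of $YY^*$. The usual inhomogeneous Strichartz estimate gives $\norm Z\leq C\|\1_IV\|_{L^{p'}_tL^{q'}_x}$. If this is at most $1/2$, then $\norm{\cW_V(t_1,t_0)-1}_{\gS^r}\leq2\|B_{|V|}\|_{\gS^r}$. Any interval can be cut into at most $1+C\|V\|_{L^{p'}_tL^{q'}_x}^{p'}$ such pieces, and its wave operator is the product of the corresponding unitaries. We conclude by the triangle inequality and~\eqref{eq:dual}.
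\end{proof}

\section{Proofs}

Constants $c,C>0$ depend only on the dimension and the exponents. Given $0<\eps\leq1/2$, we write
$$X\les Y\quad\text{if}\quad X\leq\eps^{-C}Y,$$
and $X\sime Y$ if $X\les Y\les X$. These relations are unchanged when $\eps$ is replaced by a fixed power of $\eps$. We use the notation $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$ and $x_t=x+2tD$, so that $f(x_t)=e^{-it\Delta}f(x)e^{it\Delta}$. We also fix $r_0\in(d+1,r)$.

Space-time translations, rotations, Galilean transformations and the scaling $V\mapsto\lambda^2V(\lambda^2t,\lambda x)$ conjugate $B_V$ by unitaries. They preserve the families of tubes and cells, and all the quantities in~\eqref{eq:main} and~\eqref{eq:dual}.

\subsection{Proof of Theorem~\ref{thm:dual}: reduction to a single scale}

A measurable set $E\subset\R\times\R^d$ is \emph{of type $(\tau,\mu)$} if its time slices have measure at most $\mu$ and are empty outside a set $S\subset\R$ with $|S|\leq\tau$. The core of the theorem is the following special case, which is proved in Section~\ref{sec:tube}.

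\begin{proposition}[Single scale]\label{prop:single}
Suppose that
\begin{equation}
0\leq W\leq\1_E,\qquad E\text{ is of type }(1,\mu),\qquad\tr B_W^r\geq\eps\mu^2.
\label{eq:H}
\end{equation}
Then there is a tube $T$ with $|I|\les1$, $|K|\les\mu$ and $\iint_TW\ges\mu$.
\end{proposition}

For the reduction we need to know that different scales are almost orthogonal. Define $X_E:L^2_x\to L^2_{t,x}$ by $X_Eu=\1_Ee^{it\Delta}u$, so that $X_E^*X_E=B_{\1_E}$, and put
$$m_\sigma(\tau,\mu):=\tau\,(\mu^2/\tau^d)^{1/\sigma}.$$

\begin{lemma}\label{lem:scales}
Let $d+1<\sigma<\infty$, and let $E,\tilde E$ be of types $(\tau,\mu)$ and $(\tilde\tau,\tilde\mu)$. Then
$$\|X_EX_{\tilde E}^*\|_{\gS^\sigma}\leq C\sqrt{m_\sigma(\tau,\mu)\,m_\sigma(\tilde\tau,\tilde\mu)}\;e^{-c|\log(\tau/\tilde\tau)|-c|\log(\mu/\tilde\mu)|}.$$
In particular,
\begin{equation}
\|B_{\1_E}\|_{\gS^\sigma}=\|X_E\|_{\gS^{2\sigma}}^2\leq Cm_\sigma(\tau,\mu).
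\label{eq:restricted}
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $\R^2$ is the disjoint union of the Whitney squares $I\times J$. Here $I$ and $J$ are dyadic intervals of the same length $\ell$ which do not touch, but whose parents do. Thus $J=I+k\ell$ with $|k|\in\{2,3\}$.

Let $\tau_I=|S\cap I|$ and $\tilde\tau_J=|\tilde S\cap J|$. The operator $\1_IX_EX_{\tilde E}^*\1_J$ has norm at most $(\tau_I\tilde\tau_J)^{1/2}$. The kernel of $e^{it\Delta}$ has modulus $|4\pi t|^{-d/2}$, so its Hilbert--Schmidt norm is at most $(\tau_I\tilde\tau_J\mu\tilde\mu/\ell^d)^{1/2}$. Its $\gS^\sigma$ norm is therefore at most $(\tau_I\tilde\tau_J)^{1/2}(\mu\tilde\mu/\ell^d)^{1/\sigma}$.

For fixed $\ell$ and $k$ these operators form a direct sum. We have $\sum_I\tau_I^\sigma\leq\tau\min(\tau,\ell)^{\sigma-1}$. By the Cauchy--Schwarz inequality, the $\gS^\sigma$ norm of the direct sum is at most
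$$\sqrt{m_\sigma(\tau,\mu)\,m_\sigma(\tilde\tau,\tilde\mu)\,\psi(\ell/\tau)\,\psi(\ell/\tilde\tau)},\qquad\psi(y):=\min(y^{\sigma-1-d},y^{-d})^{1/\sigma}.$$
Summing over $\ell$ and $k$ gives the claim without the decay in $\mu/\tilde\mu$, and hence~\eqref{eq:restricted}.

Next let $1/\sigma_\pm=1/\sigma\pm\eta$ with $\eta>0$ small. H\"older's inequality and~\eqref{eq:restricted} give, for both signs,
$$\|X_EX_{\tilde E}^*\|_{\gS^\sigma}\leq\|X_E\|_{\gS^{2\sigma_\pm}}\|X_{\tilde E}\|_{\gS^{2\sigma_\mp}}\leq C\sqrt{m_\sigma(\tau,\mu)\,m_\sigma(\tilde\tau,\tilde\mu)}\Big(\frac{\mu^2\tilde\tau^d}{\tilde\mu^2\tau^d}\Big)^{\pm\eta/2}.$$
We choose the better sign and take the geometric mean with the first bound.
\end{proof}

We now deduce Theorem~\ref{thm:dual} from Proposition~\ref{prop:single}. H\"older's inequality gives $\|B_V\|_{\gS^r}\leq\|B_{|V|}\|_{\gS^r}$, so we may assume that $V\geq0$ and $\|V\|_{L^{p'}_tL^{q'}_x}=1$.

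Let $0\leq g\in L^s$, $s<\infty$, have decreasing rearrangement $g^*$. The sets
$$\big\{x:\ 2^{k-1}<|\{g\geq g(x)\}|\leq2^k\big\},\qquad k\in\Z,$$
partition $\{g>0\}$ up to a null set. The $k$th one has measure at most $2^k$, and $g\leq g^*(2^{k-1})$ on it. Moreover $\sum_k2^kg^*(2^{k-1})^s\leq4\|g\|_{L^s}^s$. We apply this first to each $V(t,\cdot)$, and then to each of the functions $h_k(t):=V(t,\cdot)^*(2^{k-1})$. We obtain disjoint sets $E_\nu$ of type $(2^j,2^k)$, indexed by $\nu=(j,k)\in\Z^2$, such that
$$V=\sum_\nu V_\nu,\qquad 0\leq V_\nu\leq\frac{c_\nu\,\1_{E_\nu}}{m_r(2^j,2^k)},\qquad c_\nu:=2^{j/p'}2^{k/q'}h_k^*(2^{j-1}).$$
Let $s=\max(p',q')$. By~\eqref{eq:range} we have $s<r$, and Minkowski's inequality gives
$$\sum_\nu c_\nu^s\leq C\sum_k\|2^{k/q'}h_k\|_{L^{p'}}^s\leq C\Big\|\Big(\sum_k2^kh_k^{q'}\Big)^{1/q'}\Big\|_{L^{p'}}^s\leq C.$$

Put $Y_\nu=\sqrt{V_\nu}\,X_{E_\nu}$ and $b_*=\sup_\nu\|B_{V_\nu}\|_{\gS^r}$. By Lemma~\ref{lem:scales} and H\"older's inequality, $b_*\leq C$ and
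$$\|Y_\nu Y_{\nu'}^*\|_{\gS^r}\leq\min\big(b_*,\ Ce^{-c|\nu-\nu'|}\sqrt{c_\nu c_{\nu'}}\big).$$
The operator $B_V$ has the same non-zero singular values as $\sum_{\nu,\nu'}Y_\nu Y_{\nu'}^*$, and each diagonal $\nu'=\nu+\omega$ of this double sum is a direct sum. Hence, first for finitely many $\nu$ and then by monotone convergence,
\begin{equation}
\|B_V\|_{\gS^r}\leq\sum_{\omega\in\Z^2}\Big(\sum_\nu\|Y_\nu Y_{\nu+\omega}^*\|_{\gS^r}^r\Big)^{1/r}\leq Cb_*^{1-s/r}.
\label{eq:onescale}
\end{equation}
In particular $\|B_V\|_{\gS^r}\leq C$, which is the dual form of~\eqref{eq:FLLS}.

Suppose now that $\|B_V\|_{\gS^r}\geq\eps$. By~\eqref{eq:onescale}, $\|B_{V_\nu}\|_{\gS^r}\ges1$ for some $\nu$. After scaling, $E_\nu$ is of type $(1,\mu)$ for some $\mu>0$. Then $W=c\mu^{1/q'}V_\nu$ satisfies~\eqref{eq:H} with a power of $\eps$ in place of $\eps$. The tube of Proposition~\ref{prop:single} has $\iint_TV\ges\mu^{1/q}$, and therefore $\norm V_\cT\geq\eps^C$. The choice $\eps=\min(1/2,\|B_V\|_{\gS^r})$ proves~\eqref{eq:dual}.\qed

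\subsection{Proof of Proposition~\ref{prop:single}: finding the tube}\label{sec:tube}

For distinct times $t_1,t_2,t_3$ we put
$$a=\frac{t_2-t_3}{t_1-t_3},\qquad b=\frac{t_1-t_2}{t_1-t_3},\qquad\kappa=\frac{(t_1-t_2)(t_2-t_3)}{t_1-t_3}.$$
Then
$$\frac{|x-y|^2}{t_1-t_2}+\frac{|y-z|^2}{t_2-t_3}=\frac{|x-z|^2}{t_1-t_3}+\frac{|y-ax-bz|^2}{\kappa}.$$
Let $f_1,f_2,f_3\in L^1\cap L^\infty$ be real. By this identity, the kernel of $e^{i(t_1-t_2)\Delta}f_2\,e^{i(t_2-t_3)\Delta}$ has modulus $|4\pi(t_1-t_3)|^{-d/2}|(e^{i\kappa\Delta}f_2)(ax+bz)|$. Consequently
\begin{equation}
\norm{f_1(x_{t_1})f_2(x_{t_2})f_3(x_{t_3})}_{\gS^2}^2=\frac{\Lambda}{|4\pi(t_1-t_3)|^{d}},
\label{eq:three}
\end{equation}
where
$$\Lambda:=\iint f_1(x)^2f_3(z)^2\,w(ax+bz)\,dx\,dz,\qquad w:=|e^{i\kappa\Delta}f_2|^2.$$
When a family $(f_t)$ is given, we use this notation with $f_i=f_{t_i}$.

\begin{lemma}[Many triples of times]\label{lem:triples}
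Assume~\eqref{eq:H}, with $E\subset S\times\R^d$ and $|S|\leq1$. Let $(f_t)_{t\in S}$ be a measurable family of integrable functions with $W(t,\cdot)\leq f_t\leq1$ and $\|f_t\|_{L^2}^2\leq\mu$. Then there is a set $\cG\subset S^3$ with $|\cG|\ges1$ on which
$$\Lambda\ges\mu^2\qquad\text{and}\qquad|t_i-t_j|\sime1\quad(i\neq j).$$
In particular $|a|,|b|,|\kappa|\sime1$ on $\cG$.
\end{lemma}

\begin{proof}
We have $0\leq B_W\leq1$, and $\tr B_W^{r_0}\leq C\mu^2$ by~\eqref{eq:restricted}. For a suitable $\eta\sime1$, the eigenvalues below $\eta$ thus contribute at most $\eps\mu^2/2$ to $\tr B_W^r$. The projection $\Pi=\1(B_W\geq\eta)$ then has finite rank $n\geq\eps\mu^2/2$.

Let $A_t=f_t(x_t)$ and $B=\int_SA_t\,dt\geq B_W$. By Jensen's inequality, $\langle u,B^3u\rangle\geq\eta^3$ for each unit vector $u$ in the range of $\Pi$. Hence
$$\eta^3n\leq\int_{S^3}\big|\tr(\Pi A_{t_1}A_{t_2}A_{t_3})\big|\,dt_1\,dt_2\,dt_3.$$
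The integrand is at most $n$, so it is at least $\eta^3n/2$ on a set of measure at least $\eta^3/2$. On this set the Cauchy--Schwarz inequality gives
$$\|A_{t_1}A_{t_2}A_{t_3}\|_{\gS^2}^2\geq\eta^6n/4\ges\mu^2.$$
Since $\|A_sA_t\|_{\gS^2}^2\leq\mu^2|t-s|^{-d}$, this forces $|t_i-t_j|\les1$. We discard the triples in which two times are closer than $\eta^3/24$, which have measure at most $\eta^3/4$, and we apply~\eqref{eq:three}.
\end{proof}

We would like to conclude that $f_1$ is concentrated on a box of volume $\mu$. The obstacle is that $w$, unlike $f_2^2$, need not be bounded by one. The next lemma shows that $w$ cannot be concentrated on a much smaller box for many values of $\kappa$, even if the box depends arbitrarily on $\kappa$.

\begin{lemma}[No persistent focusing]\label{lem:focus}
Let $|f|\leq1$ and $\|f\|_{L^2}^2\leq\mu$. Let $J\subset[-1/\eps,1/\eps]$ have measure at least $\eps$. Suppose that for each $\kappa\in J$ there is a box $K_\kappa$ with
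$$|K_\kappa|\leq m\qquad\text{and}\qquad\int_{K_\kappa}|e^{i\kappa\Delta}f|^2\geq\eps\mu.$$
Then $m\ges\mu$.
\end{lemma}

\begin{proof}
Let $n=\lceil C_1/\eps\rceil$, where $C_1=C_1(d)$ is large. Choose $n$ points of $J$ at mutual distances at least $\eps/(2n)$. Only these values of $\kappa$ will be used. Put $\eta=\frac\eps2\sqrt{\eps/(2n)}$, and call a box \emph{thin} if it lies in a slab of width $\eta$.

\emph{Step 1: few of the boxes are thin.} Let $\omega,\omega'$ be unit vectors with $\omega\cdot\omega'\geq1/2$. The operators $\omega\cdot x_\kappa$ and $\omega'\cdot x_{\kappa'}$ satisfy the Weyl relations with constant $\hbar=2(\kappa'-\kappa)\,\omega\cdot\omega'$. By the Stone--von Neumann theorem, they are unitarily equivalent to a direct sum of copies of the pair $(y,-i\hbar\partial_y)$ on $L^2(\R)$. Computing a Hilbert--Schmidt norm on $L^2(\R)$, we find for intervals $I,I'$ of length $\eta$ that
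$$\norm{\1_I(\omega\cdot x_\kappa)\1_{I'}(\omega'\cdot x_{\kappa'})}\leq\frac{\eta}{\sqrt{2\pi|\hbar|}}\leq\frac\eps2.$$
Suppose that $n_1$ of the boxes lie in slabs of width $\eta$ whose normals have pairwise scalar products at least $1/2$. The corresponding projections $P_j=\1_{I_j}(\omega_j\cdot x_{\kappa_j})$ satisfy $\langle f,P_jf\rangle\geq\eps\mu$, and therefore
$$\eps n_1\leq\Big\|\sum_jP_j\Big\|\leq\max_j\sum_k\|P_jP_k\|\leq1+\frac{\eps n_1}2.$$
Thus $n_1\leq2/\eps$. Covering the sphere by finitely many caps, we see that at most $C/\eps$ boxes are thin. If $C_1$ is large, at least $(4d+2)/\eps$ boxes are not thin, and we keep only those.

Each remaining box contains the ball of radius $\eta/2$ about its center. For $R=C/\eps$, its $R$-neighborhood $\tilde K_\kappa$ is therefore a convex set with $|\tilde K_\kappa|\leq(1+2R/\eta)^dm\les m$.

\emph{Step 2: passage to phase space.} Let $H$ be the Husimi measure of $f$ on $\R^{2d}$. Its density is the Wigner function of $f$ convolved with $\pi^{-d}e^{-|y|^2-|\xi|^2}$. This measure is non-negative, with total mass $\|f\|_{L^2}^2\leq\mu$. Its image under $\pi_\kappa(y,\xi):=y+2\kappa\xi$ has density $|e^{i\kappa\Delta}f|^2*g_\kappa$, where $g_\kappa$ is the centered Gaussian probability density with covariance $\frac12(1+4\kappa^2)\,\mathrm{Id}$. If the constant in $R$ is large, then $g_\kappa$ has at least half of its mass in the ball of radius $R$. Hence
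$$H\big(\pi_\kappa^{-1}(\tilde K_\kappa)\big)\geq\eps\mu/2.$$
The sum of these measures is at least $(2d+1)\mu$. The points lying in more than $2d$ of the sets thus have $H$-measure at least $\mu/n$. By the pigeonhole principle there are distinct $\kappa_0,\dots,\kappa_{2d}$ for which the bounded convex set
$$\mathcal C=\bigcap_{j=0}^{2d}\pi_{\kappa_j}^{-1}(\tilde K_{\kappa_j})$$
satisfies $H(\mathcal C)\geq\mu/n^{2d+2}\ges\mu$.

\emph{Step 3: extrapolation to $\kappa=0$.} By John's theorem, there is an ellipsoid $\mathcal E\subset\mathcal C$ whose dilate by the factor $2d$ about its center contains $\mathcal C$. For a positive matrix $\Sigma$ determined by $\mathcal E$, we have $|\pi_\kappa\mathcal E|^2=\det(\pi_\kappa\Sigma\pi_\kappa^T)$. This is a polynomial in $\kappa$ of degree at most $2d$, and it is $\les m^2$ at the points $\kappa_j$. Lagrange's interpolation formula gives $|\pi_0\mathcal E|\les m$. Finally, the image of $H$ under $\pi_0$ has density $|f|^2*g_0\leq1$, so that
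$$\mu\les H(\mathcal C)\leq|\pi_0\mathcal C|\les m.\qedhere$$
\end{proof}

For $g\geq0$ we introduce the concentration function
$$Q(g,m):=\sup\Big\{\int_Kg:\ K\text{ is a box with }|K|\leq m\Big\}.$$
Cutting a box into slices shows that $Q(g,m)\leq(1+m/\mu)\,Q(g,\mu)$.

\begin{lemma}[Concentration at one time]\label{lem:slice}
If~\eqref{eq:H} holds, then $Q(W(t,\cdot),\mu)\ges\mu$ for some $t$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:triples} with $f_t=W(t,\cdot)$. Note that $\int f_t\leq\mu$ and $\int w\leq\mu$.

\emph{Step 1: averaging over dilations.} Let $\lambda=a/b$, and choose $2\leq L\les1$ such that $|\lambda|,|b|\in[1/L,L]$ on $\cG$. Since $f_t^2\leq f_t$, Plancherel's theorem gives, on $\cG$,
\begin{equation}
\mu^2\les\int|\hat w(k/b)|\,|\hat f_1(\lambda k)|\,|\hat f_3(k)|\,dk.
\label{eq:Fourier}
\end{equation}
Put $F_t(k)=\int_{1/L\leq|s|\leq L}|\hat f_t(sk)|^2ds$. For fixed $t_1,t_3$, the map $t_2\mapsto\lambda$ is injective, and its derivative $(t_1-t_3)/(t_1-t_2)^2$ has modulus $\sime1$ on $\cG$. Integrating first in $t_2$, we find (with $0/0=0$)
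$$\int_\cG\int\frac{|\hat f_1(\lambda k)|^2|\hat f_3(k)|^2}{F_{t_1}(k)}\,dk\les\mu.$$
We integrate~\eqref{eq:Fourier} over $\cG$ and use the Cauchy--Schwarz inequality, followed by a change of variables. This gives
$$\mu^3\les\int_\cG\int F_{t_1}(k)|\hat w(k/b)|^2\,dk\les\int_\cG\int|\hat f_1(k)|^2\int_{|s|\leq L^2}|\hat w(sk)|^2\,ds\,dk.$$
We bound the cutoff in $s$ by $Ce^{-s^2/(4L^4)}$ and perform the $s$-integration. The result is $\int_\cG\Xi\ges\mu^3$, where
$$\Xi:=\int|\hat f_1(k)|^2\iint w(y)w(z)\,e^{-((y-z)\cdot k)^2}\,dy\,dz\,dk.$$
Since $\Xi\leq C\mu^3$ and $|\cG|\leq1$, we have $\Xi\ges\mu^3$ on a set $\cG'\subset\cG$ with $|\cG'|\ges1$.

\emph{Step 2: an alternative.} We claim that, for each triple in $\cG'$ and all $0<\delta\leq1$,
\begin{equation}
\mu\les\delta^{-1}Q(f_1,\mu)+Q(w,\delta\mu),
\label{eq:alternative}
\end{equation}
with a constant independent of $\delta$. Indeed, there is a point $z$ such that
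$$\int|\hat f_1(k)|^2\Big(\int w(z+y)e^{-(y\cdot k)^2}dy\Big)dk\ges\mu^2.$$
The measure $|\hat f_1|^2dk$ has mass at most $C\mu$. H\"older's inequality with exponent $d+1$ therefore gives
\begin{equation}
\mu^{d+2}\les\int\Big(\int|\hat f_1(k)|^2e^{-\sum_{j=0}^d(y_j\cdot k)^2}dk\Big)\prod_{j=0}^dw(z+y_j)\,dy_j.
\label{eq:samples}
\end{equation}
Among the matrices whose columns are $d$ of the vectors $y_0,\dots,y_d$, let $M$ have the largest determinant in absolute value. It is invertible almost everywhere. By Cramer's rule, the remaining vector lies in $K_M:=M[-1,1]^d$. Integrating in this vector first, we see that the region $|K_M|\leq\delta\mu$ contributes at most $C\mu^{d+1}Q(w,\delta\mu)$ to~\eqref{eq:samples}.

In the region $|K_M|>\delta\mu$, the inner integral is at most
$$\int|\hat f_1(k)|^2e^{-|M^Tk|^2}dk=\frac{C}{|K_M|}\iint f_1(x)f_1(x')e^{-|M^{-1}(x-x')|^2/4}\,dx\,dx'.$$
Tiling $\R^d$ with translates of $K_M$, we bound this by
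$$C\mu\,\frac{Q(f_1,|K_M|)}{|K_M|}\leq C\delta^{-1}Q(f_1,\mu).$$
This region contributes at most $C\mu^{d+1}\delta^{-1}Q(f_1,\mu)$, and~\eqref{eq:alternative} follows.

\emph{Step 3: conclusion.} Fix $t_1,t_2$ such that $(t_1,t_2,t_3)\in\cG'$ for a set of $t_3$ of measure $\ges1$. The map $t_3\mapsto\kappa$ is injective, with derivative $-b^2$. Hence $\kappa$ runs through a set $J$ of measure $\ges1$, on which $|\kappa|\les1$. We apply Lemma~\ref{lem:focus} to $f_2$, with a suitable power of $\eps$. It shows that, for $\delta=\eps^{C_2}$ with $C_2$ large, there is $\kappa\in J$ for which the last term of~\eqref{eq:alternative} can be absorbed by the left side. Thus $Q(f_1,\mu)\ges\mu$.
\end{proof}

We can now prove Proposition~\ref{prop:single}. Choose $\delta\sime1$ such that Lemma~\ref{lem:slice}, with $2^{-r}\eps$ in place of $\eps$, gives a concentration strictly larger than $\delta\mu$. Fix a dense sequence in the set of boxes of volume $\mu$. For each $t$, take the first box of this sequence on which $W(t,\cdot)$ has mass larger than $\delta\mu$, remove the part of $W(t,\cdot)$ in that box, and repeat. This measurable procedure stops after at most $1/\delta$ steps. It gives
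$$W=\sum_{i\leq1/\delta}W_i+W',\qquad Q(W'(t,\cdot),\mu)\leq\delta\mu\quad\text{for all }t.$$
By the choice of $\delta$, we have $\tr B_{W'}^r<2^{-r}\eps\mu^2$. By the triangle inequality, $\tr B_{W_i}^r\ges\mu^2$ for some $i$. Let $S$ now be the set of times at which the $i$th step takes place, and let $K_t=c_t+M_t[-1,1]^d$ be the box selected at that step. Then
\begin{equation}
|K_t|=\mu\qquad\text{and}\qquad\int_{K_t}W(t,x)\,dx>\delta\mu\qquad\text{for }t\in S.
\label{eq:heavy}
\end{equation}

It remains to align these boxes. We apply Lemma~\ref{lem:triples} to $e^{-d}W_i$ and to the Gaussians $f_t(x)=e^{-|M_t^{-1}(x-c_t)|^2}$. Put $\Sigma_t=M_tM_t^T$, so that $\det\Sigma_t=4^{-d}\mu^2$. The function $f_t^2$ has mass at most $\mu$, mean $c_t$ and covariance $\Sigma_t/4$. The function $|e^{i\kappa\Delta}f_t|^2$ is the Gaussian with the same mass and mean, and with covariance $\Sigma_t/4+4\kappa^2\Sigma_t^{-1}$. On $\cG$ we therefore have
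\begin{equation}
\mu^2\les\Lambda\leq\mu^3(\det\Gamma)^{-1/2}e^{-\langle\zeta,\Gamma^{-1}\zeta\rangle/2},
\label{eq:Gauss}
\end{equation}
where
$$\Gamma=\tfrac14\big(a^2\Sigma_{t_1}+\Sigma_{t_2}+b^2\Sigma_{t_3}\big)+4\kappa^2\Sigma_{t_2}^{-1},\qquad\zeta=c_{t_2}-ac_{t_1}-bc_{t_3}.$$
The eigenvalues of $\Sigma_{t_1}^{-1/2}\Gamma\Sigma_{t_1}^{-1/2}$ are at least $a^2/4\ges1$, and by~\eqref{eq:Gauss} their product is $\les1$. They are thus all $\sime1$. It follows that $\Sigma_{t_2}\les\Sigma_{t_1}$ as quadratic forms and, by~\eqref{eq:Gauss} again, that $\langle\zeta,\Sigma_{t_1}^{-1}\zeta\rangle\les1$. In other words, there is $R\les1$ such that
$$K_{t_2}\subset ac_{t_1}+bc_{t_3}+RM_{t_1}[-1,1]^d\qquad\text{and}\qquad|t_2-t_1|\leq R\qquad\text{on }\cG.$$
Fix $t_1,t_3$ such that $(t_1,t_2,t_3)\in\cG$ for a set of $t_2$ of measure $\ges1$. The point $ac_{t_1}+bc_{t_3}$ is an affine function of $t_2$. The corresponding sets $\{t_2\}\times K_{t_2}$ therefore lie in a single tube $T$ with $|I|\les1$ and $|K|\les\mu$. By~\eqref{eq:heavy}, $\iint_TW\ges\mu$.\qed

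\subsection{Proof of Theorem~\ref{thm:main}: from tubes to cells}

The following lemma says that high momenta and fast oscillations do not matter inside a tube, whatever its shape.

\begin{lemma}\label{lem:averaging}
Let $K=M[-1,1]^d$, $\mu=|K|$ and $T=[0,1]\times K$. Let $|W|\leq\1_T$ and $\chi=\1_{RK}(D)$ with $R\geq1$. Then
\begin{equation}
\norm{B_W-\chi B_W\chi}_{\gS^r}\leq CR^{-c}\mu^{2/r}.
\label{eq:cutoff}
\end{equation}
Divide $T$ into $n^{d+1}$ translates of $T/n$. If $W$ has mean zero on each of them, then
\begin{equation}
\norm{\chi B_W\chi}_{\gS^r}^r\leq CR^dn^{-1}\mu^2.
\label{eq:oscillation}
\end{equation}
\end{lemma}

\begin{proof}
The one-dimensional smoothing estimate
$\sup_y\int_\R|e^{it\partial_y^2}u(y)|^2dt\leq C\||\partial_y|^{-1/2}u\|_{L^2}^2$
of~\cite{KPV}, applied in the direction of a vector $\ell\neq0$, gives
$$\int_\R\int_{|\ell\cdot x|\leq1}|e^{it\Delta}u|^2\,dx\,dt\leq C\big\langle u,|\ell\cdot D|^{-1}u\big\rangle.$$
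Write $K=\bigcap_{i=1}^d\{|\ell_i\cdot x|\leq1\}$. The complement of $RK$ is covered by the sets $\{|\ell_i\cdot\xi|>R\}$, so $\|X_T(1-\chi)\|\leq CR^{-1/2}$. Interpolating with~\eqref{eq:restricted} for $\sigma=r_0$, we get $\|X_T(1-\chi)\|_{\gS^{2r}}\leq CR^{-c}\mu^{1/r}$. Since $B_W=X_T^*WX_T$ and $\|X_T\|_{\gS^{2r}}\leq C\mu^{1/r}$, this proves~\eqref{eq:cutoff}.

In momentum space, $B_W$ has the kernel $(2\pi)^{-d}\widehat W(|\eta|^2-|\xi|^2,\xi-\eta)$, where the Fourier transform is taken in $(t,x)$. Let $W_0(t,x)=W(t,Mx)$. In the variables $k=M^T(\xi-\eta)$ and $v=-M^{-1}(\xi+\eta)$, we find
\begin{align*}
\norm{\chi B_W\chi}_{\gS^2}^2&\leq C\mu^2\int_{\R^d}\int_{[-2R,2R]^d}|\widehat{W_0}(v\cdot k,k)|^2\,dv\,dk\\
&\leq C\mu^2R^{d-1}\iint_{|\omega|\leq CR|k|}\frac{|\widehat{W_0}(\omega,k)|^2}{|k|}\,d\omega\,dk\\
&\leq C\mu^2R^d\,\|W_0\|_{L^2(\R^{1+d})}\|W_0\|_{\dot H^{-1}(\R^{1+d})}.
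\end{align*}
We have $\|W_0\|_{L^2}\leq C$, and Poincar\'e's inequality on each piece gives $\|W_0\|_{\dot H^{-1}}\leq C/n$. As $\|B_W\|\leq1$ and $r>2$, the bound~\eqref{eq:oscillation} follows.
\end{proof}

Let $\|\gamma\|_{\gS^\alpha}=1$ and $\rho(t,\cdot)=\rho_{\gamma(t)}$. By~\eqref{eq:FLLS}, $\norm\rho:=\norm\rho_{L^p_tL^q_x}\leq C$. It is therefore enough to show that $\norm\rho\geq\eps$ implies $[\gamma]_\alpha\ges1$.

Let $V$ be the function of norm one in $L^{p'}_tL^{q'}_x$ with $\iint V\rho=\norm\rho$. Then $\|B_V\|_{\gS^r}\geq\eps$, and Theorem~\ref{thm:dual} gives $\norm V_\cT\ges1$. After applying symmetries, we have $\iint_T|V|\ges\mu^{1/q}$ for a tube $T$ as in Lemma~\ref{lem:averaging}. The equality case of H\"older's inequality gives
$$\mu^{1/q'}|V|=h^{p-1}g^{q-1},\qquad h(t):=\frac{\|\rho(t)\|_{L^q}}{\norm\rho},\qquad g(t,x):=\frac{\mu^{1/q}|\rho(t,x)|}{\|\rho(t)\|_{L^q}}.$$
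Equip $T$ with the uniform probability measure. The function $h^{p-1}g^{q-1}$ has mean $\ges1$, and its norm in $L^{\min(p',q')}$ is at most one. The region where $\min(h,g)\leq\delta$ contributes at most $\delta^{p-1}+\delta^{q-1}$ to the mean. By H\"older's inequality there is thus $\delta\sime1$ such that $\min(h,g)>\delta$ with probability $\ges1$. In that region $|\rho|\geq\eps\delta^2\mu^{-1/q}$. With $W=\1_T\bar\rho/|\rho|$ (and $W=0$ where $\rho=0$), we conclude that
$$\tr(\gamma B_W)=\iint_T|\rho|\ges\mu^{1/q'}=\mu^{2/r}.$$

Let $W_n$ be obtained by averaging $W$ over each of the $n^{d+1}$ pieces of $T$. We apply~\eqref{eq:cutoff} to $W$ and~\eqref{eq:oscillation} to $(W-W_n)/2$. Choosing first $R\les1$ and then $n\les1$ large enough, we obtain
$$|\tr(\gamma\chi B_{W_n}\chi)|\ges\mu^{2/r}.$$
On the other hand, if $K_1,\dots,K_{n^d}$ are the translates of $K/n$ which make up $K$, then
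$$\chi B_{W_n}\chi=\int_0^1\sum_{i=1}^{n^d}z_i(t)\,P_{(t,K_i,RK)}\,dt\qquad\text{with }|z_i(t)|\leq1.$$
Each $(t,K_i,RK)$ is a cell of volume $(R/n)^d\mu^2$. Hence $|\tr(\gamma\chi B_{W_n}\chi)|\les\mu^{2/r}[\gamma]_\alpha$, and so $[\gamma]_\alpha\ges1$.\qed

\subsection{Proof of Proposition~\ref{prop:converse}: the converse inequality}

By M.~Riesz's theorem on the Hilbert transform and affine invariance, the multipliers $\1_{K'}(D)$ are bounded on $L^{2s}(\R^d)$, $1\leq s<\infty$, uniformly over all boxes $K'$. The bound extends to $\ell^2$-valued functions by the Marcinkiewicz--Zygmund theorem. Thus, for $\gamma\geq0$ and $v_j(t)=\1_{K'}(D)e^{it\Delta}u_j$,
\begin{equation}
\Big\|\sum_jn_j|v_j(t)|^2\Big\|_{L^s}\leq C_s\|\rho_{\gamma(t)}\|_{L^s}.
\label{eq:Riesz}
\end{equation}

By symmetry it suffices to consider cells $\Omega=(0,K,K)$ with $K=M[-1,1]^d$. The singular value decomposition of $M$ shows that, after a rotation, $K\subset\prod_i[-l_i,l_i]$ with $\prod_il_i\leq C|K|$. Let $\psi$ be an even Schwartz function with $\hat\psi=1$ on $[-1,1]$, and put
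$$\Psi(x)=\prod_il_i\psi(l_ix_i),\qquad h(x)=\prod_i\frac1{1+x_i^2/L_i^2},\qquad L_i=\max(l_i,1/l_i).$$
One checks in each variable separately that
$$|\Psi|*\1_K\leq Ch\prod_i\frac{l_i}{L_i},\qquad|\partial_i\Psi|*h\leq Cl_ih,\qquad|\partial_ih|\leq\frac h{L_i}.$$
Since $v_j=\Psi*v_j$, the Cauchy--Schwarz inequality gives
$$\int_K|v_j|^2\leq C\prod_i\frac{l_i}{L_i}\int h|v_j|^2,\qquad\int h|\partial_iv_j|^2\leq Cl_i^2\int h|v_j|^2.$$
From the second bound and the equation $\partial_t|v_j|^2=-2\nabla\cdot\mathrm{Im}(\bar v_j\nabla v_j)$, we get $|\frac d{dt}\int h|v_j|^2|\leq C\int h|v_j|^2$. By Gronwall's lemma and~\eqref{eq:Riesz}, for all $t\in[0,1]$,
$$\tr(\gamma P_\Omega)\leq C\prod_i\frac{l_i}{L_i}\,\|h\|_{L^{q'}}\|\rho_{\gamma(t)}\|_{L^q}\leq C|K|^{1/q'}\|\rho_{\gamma(t)}\|_{L^q}.$$
Since $|K|^{1/q'}=|\Omega|^{1/r}$, it remains to take the $L^p$ norm over $t\in[0,1]$.\qed

\subsection{Proof of Proposition~\ref{prop:cells}: large and eccentric cells}

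We use a gas which is semi-classical in one direction only. Let $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$ and $\phi_{y,\eta}(x)=e^{i\eta\,e_1\cdot x}\phi(x-ye_1)$. For $L\geq1$ put
$$\gamma=\frac1{2\pi}\int_0^L\!\!\int_0^L|\phi_{y,\eta}\rangle\langle\phi_{y,\eta}|\,dy\,d\eta.$$
Then $0\leq\gamma\leq1$ and $\tr\gamma=L^2/(2\pi)$, so $\|\gamma\|_{\gS^\alpha}\leq L^{2/\alpha}$. For $t\in[0,1]$, a fixed fraction of the mass lies in $[-1,3L+1]\times[-1,1]^{d-1}$. By H\"older's inequality,
$$\|\rho_{\gamma(t)}\|_{L^p_tL^q_x}\geq cL^{2-1/q'}=cL^{2/\alpha}.$$
For a cell $\Omega$, let $z=L^{-2}\tr(\gamma P_\Omega)$ and $v=L^{-2}|\Omega|$. It suffices to show that $zv^{-1/r}\to0$ as $L\to\infty$, uniformly over the restricted family of cells. We always have $z\leq\min(1,v)$, which settles the case $|\Omega|\leq A$.

The momentum distribution of $\gamma$ in the direction $e_1$ has density at most $L$, so $z\leq\diam(K')/L$. Moreover $\rho_{\gamma(t)}\leq L$ for all $t$, so $\|\rho_{\gamma(t)}\|_{L^2}^2\leq L^3$. By~\eqref{eq:Riesz} with $s=2$, this gives $z^2\leq C|K|/L$. If $(\diam K)^d\leq A|K|$, the same holds for $K'$, and therefore
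$$z^{d+2}\leq CA\,v\,L^{1-d}.$$
For $d\geq2$ this proves the claim when $v$ stays in a compact subset of $(0,\infty)$. Small and large values of $v$ are covered by $z\leq\min(1,v)$.\qed

\subsection{Proof of Proposition~\ref{prop:range}: the end point}

On the line $2/p+d/q=d$, the inequality $2q/(q+1)<p$ is equivalent to $q<(d+1)/(d-1)$. For $\beta=2q/(q+1)<p$, the bound~\eqref{eq:beta} is therefore Theorem~\ref{thm:main}.

Suppose next that $\beta<\min(p,2q/(q+1))$. Then $\beta<(d+1)/d$, so $\beta=2q_0/(q_0+1)$ for a pair $(p_0,q_0)$ which satisfies~\eqref{eq:range} and $q_0<q$. Choose $(p_1,q_1)$ on the same line with $q_1>q$ and $\beta<\min(p_1,2q_1/(q_1+1))$. Under this condition, the bound $\|\rho_{\gamma(t)}\|_{L^{p_1}_tL^{q_1}_x}\leq C\|\gamma\|_{\gS^\beta}$ is known. It follows by interpolating~\eqref{eq:FLLS} with the usual Strichartz inequality, which is the case of $\gS^1$; see~\cite{FS2,BHLNS}. H\"older's inequality between this bound and Theorem~\ref{thm:main} at $(p_0,q_0)$ gives~\eqref{eq:beta}.

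Conversely, assume~\eqref{eq:beta}. By~\eqref{eq:weaker}, the density is then controlled by $\|\gamma\|_{\gS^\beta}$, and this forces $\beta\leq2q/(q+1)$ by~\cite[Prop.~1]{FLLS}. For the other condition we use time translations, as in~\cite{BHLNS}. Let $\phi$ be a normalized Schwartz function with $\hat\phi$ supported in the unit ball. The functions
$$u_j=e^{-ijL\Delta}\big(e^{3ij\,e_1\cdot x}\phi\big),\qquad j=1,\dots,N,$$
are orthonormal. Let $\gamma$ be the projection onto their span. For $L\geq1$, the time intervals $[jL,jL+1]$ give $\|\rho_{\gamma(t)}\|_{L^p_tL^q_x}\geq cN^{1/p}$. By the boundedness of $\hat\phi$, by~\eqref{eq:Riesz} and by the dispersive estimate,
$$\langle u_j,P_\Omega u_j\rangle\leq C\min\Big(|K'|,\ |K|^{1/2}\|e^{i(t_0-jL)\Delta}\phi\|_{L^4}^2\Big)\leq C\,\frac{|\Omega|^{1/3}}{|t_0-jL|^{d/3}}.$$
All but at most one of the indices $j$ satisfy $|t_0-jL|\geq L/2$. If $L$ is large in terms of $N$, we thus have $\tr(\gamma P_\Omega)\leq2$ whenever $|\Omega|\leq N^{\beta'}$. Since $\tr(\gamma P_\Omega)\leq\min(N,|\Omega|)$ for every cell, we get $[\gamma]_\beta\leq2$. Now~\eqref{eq:beta} gives $N^{1/p}\leq CN^{(1-\theta)/\beta}$ for all $N$. Hence $\theta\leq1-\beta/p$, and in particular $\beta<p$.\qed

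\end{document}
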